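\documentclass[11pt,reqno]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\df}{\triangleq}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\sat}{\mathtt{sat}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A Short Proof of the Finite-State Reduction\\ of Aspiration Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider aspiration learning in finite games. Each player compares its payoff
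with a discounted average of its past payoffs, and may change its action when the
payoff falls short. The averages are occasionally perturbed at random. Chasparis,
Arapostathis and Shamma proved that, as the perturbations become rare, the
invariant measures of this process converge to the invariant distribution of a
finite-state Markov chain. We give a short proof of their theorem, for any number
of players and actions. It rests on a one-step inequality: without perturbations,
an explicit exponential function of the gap between aspirations and payoffs
does not decrease in expectation. With one further estimate, the argument also shows
that the error of the finite-state approximation is of the order of the
perturbation probability.
\end{abstract}

\section{Introduction}

In distributed systems such as communication networks, agents often have to adapt
using nothing but measurements of their own payoffs. \emph{Aspiration learning} is
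one rule for doing so. An agent maintains an aspiration level, keeps its action
while the payoff meets that level, and otherwise switches with some probability.
Rare random shocks to the aspiration levels, called trembles, prevent the play from
locking in. Since aspiration levels are real numbers, the resulting Markov chain
has a continuum of states, and the finite-state tools of equilibrium selection do
not apply to it directly.

The idea of satisficing goes back to Simon \cite{Simon55}. Karandikar, Mookherjee,
Ray and Vega-Redondo \cite{KMRV98} studied evolving aspirations with trembles in
$2\times2$ games. They described the long run through a reduced chain, in which one
player trembles and the process is then left to settle. Chasparis, Arapostathis and
Shamma \cite{CAS} corrected that analysis and extended it to all finite games.
Their main theorem \cite[Theorem~3.1]{CAS} says that the invariant measures converge
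weakly to the invariant distribution of the reduced chain. The corresponding
reduction for imitation processes on a finite state space is due to Fudenberg and
Imhof \cite{FI06}.

The proof in \cite{CAS} has four stages. Infinite products and hitting time
estimates show that the unperturbed play eventually freezes, uniformly in the
initial state. A Cauchy argument and the Riesz representation theorem then produce a
Feller kernel $\Pi$ that is the limit of the unperturbed iterates and of their
resolvents. Next, a lifted chain built from the resolvent links the perturbed process
to $\Pi$. Finally, the limit is identified with an irreducible finite chain. Later
results for learning automata \cite{Chasparis17,Chasparis18,Chasparis25} follow the
same plan, and we know of no simpler proof in the literature.

In this paper, we replace the first three stages by a one-step inequality,
Proposition~\ref{P-key}. It provides an explicit continuous subharmonic function for
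each action profile. Testing invariance against finitely iterated versions of these
functions shows that every limit point of the invariant measures is a probability
vector $p$ with $p\hat P\le p$, where $\hat P$ is the reduced chain. Both sides have
total mass one, so they are equal. Because an inequality suffices, we can let the
tremble probability vanish with the number of iterations held fixed. Hence we need
no uniform convergence in time, no limit kernel, no resolvent or lifted chain, and no
argument on path space. We also obtain a rate of convergence, which \cite{CAS} does
not give. The results of \cite{CAS} on efficiency and fairness concern the matrix
$\hat P$ in special classes of games, and are not treated here.

Several ingredients have precedents. The model, the matrix $\hat P$, the passage to
weak limit points, and the proof of irreducibility by moving one agent at a time are
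taken from \cite{CAS}. Our inequality can be viewed as a one-step form of the
observation, made there, that a profile has a positive probability of being repeated
forever. Norman \cite{Norman68b} used exponential sub- and superharmonic functions to
bound absorption probabilities in linear learning models, and bounding a stationary
mean through a drift inequality is standard \cite[Chapter~14]{MT93}. The Lipschitz
estimate used for the rate is of the kind familiar from distance diminishing models
\cite{Norman68a}. What we add is the choice of test functions and the one-sided
argument that derives the whole theorem from them.

Section~\ref{S2} describes the algorithm and contains the statement and the complete
proof of the theorem. Section~\ref{S3} adds the rate of convergence, and
Section~\ref{S4} concludes.

\emph{Terminology:} A finite game has agents $\cI=\{1,\dotsc,n\}$, finite action
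sets $\cA_i$, and payoffs $u_i:\cA\to\mathbb{R}$ defined on the set of action
profiles $\cA\df\cA_1\times\dotsb\times\cA_n$. We write $u=(u_1,\dotsc,u_n)$, and
$\norm{\cdot}$ is the $\ell^1$ norm. For a measure $\mu$ and a transition probability
function $P$, let $\mu[g]\df\int g\,\mathrm{d}\mu$ and
$Pg(x)\df\int P(x,\mathrm{d}y)g(y)$. We call $g$ \emph{subharmonic} if $Pg\ge g$, and
we call $P$ \emph{Feller} if it preserves continuity. Three textbook facts are used
without proof. The probability measures on a compact metric space $\cX$ form a compact
metrizable space $\Pm(\cX)$ under weak convergence. A Feller transition probability
function on such a space has an invariant probability measure
\cite[Theorem~7.2.3]{HL03}. A finite irreducible stochastic matrix has exactly one
invariant distribution, which spans its space of left fixed vectors.

\section{Aspiration Learning}\label{S2}

Fix a finite game, constants $c>0$, $\zeta>0$, $0<h<1$, and real numbers
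$\underline\rho,\overline\rho$ with $\underline\rho<u_i(\alpha)<\overline\rho$ for all
$i$ and $\alpha$. Fix also a step size $0<\epsilon<2$. This range includes the case
$\epsilon\le1$, in which aspirations are averages, and it cannot be enlarged
(Remark~\ref{R-step}). Let $\sat$ denote the coordinatewise projection onto
$[\underline\rho,\overline\rho]$, and set
\[
\phi(z)\df\begin{cases}1, & z\ge0,\\ \max(h,1+cz), & z<0.\end{cases}
\]
Table~\ref{Tb:AL} gives the algorithm of \cite{CAS} with tremble probability
$\lambda\in[0,1)$.

\begin{table}[!ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}\small
Given the profile $\alpha$ and the aspiration levels $\rho=(\rho_1,\dotsc,\rho_n)$,
the next state $(\alpha',\rho')$ is generated as follows. All random draws are
independent.
\begin{enumerate}
\item With probability $\lambda$, agent $i$ \emph{trembles} and draws $r_i$ uniformly
from $[-\zeta,\zeta]$. Otherwise $r_i=0$.
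\item Its new aspiration level is
$\rho_i'=\sat\bigl[\rho_i+\epsilon(u_i(\alpha)-\rho_i)+r_i\bigr]$.
\item With probability $\phi(u_i(\alpha)-\rho_i)$, it sets $\alpha_i'=\alpha_i$.
Otherwise it draws $\alpha_i'$ uniformly from $\cA_i\setminus\{\alpha_i\}$. (An agent
with only one action keeps it.)
\end{enumerate}
\end{minipage}}
\caption{One step of aspiration learning.}\label{Tb:AL}
\end{table}

This is a Markov chain on the compact space
$\cX\df\cA\times[\underline\rho,\overline\rho]^n$. Let $P_\lambda$ be its transition
probability function, and let $P\df P_0$. Let $Q$ describe a step in which exactly
one agent, chosen uniformly, trembles. In each case the law of $\alpha'$ is continuous
in the state, as is $\rho'$ for fixed $r$. So $P_\lambda$, $P$ and $Q$ are Feller by
bounded convergence, and $P_\lambda$ has an invariant probability measure.

\begin{definition}
For $x=(\alpha,\rho)\in\cX$, let
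\[
\sigma(x)\df(\alpha,u(\alpha))\qquad\text{and}\qquad d(x)\df\norm{\rho-u(\alpha)}.
\]
The \emph{pure strategy states} are the elements of the finite set
$\cS\df\{x\in\cX: d(x)=0\}$.
\end{definition}

There is one pure strategy state for each profile, and it is absorbing under $P$. The
sets $N_\eta(s)\df\{x:\sigma(x)=s,\ d(x)<\eta\}$, $\eta>0$, form a base of
neighborhoods of $s\in\cS$. The reduced chain of \cite{CAS} is
\begin{equation}\label{E-Phat}
\hat P_{ss'}\df\lim_{t\to\infty}QP^t\bigl(s,N_\eta(s')\bigr),\qquad s,s'\in\cS.
\end{equation}
We show below that this limit exists and does not depend on $\eta$. The next statement
is \cite[Theorem~3.1]{CAS}, together with the identification of the limit given there.

\begin{theorem}\label{T-main}
The matrix $\hat P$ is stochastic and has a unique invariant distribution $\pi$. If
$\mu_\lambda$ is any invariant probability measure of $P_\lambda$, for each
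$\lambda>0$, then
\[
\lim_{\lambda\downarrow0}\mu_\lambda=\hat\mu\df\sum_{s\in\cS}\pi_s\delta_s
\qquad\text{weakly.}
\]
In particular, $\pi$ is the only probability vector with this property.
\end{theorem}

We prove the theorem after two propositions. Let
\[
\theta\df\abs{1-\epsilon}<1,\qquad K\df\frac{1+c/h}{1-\theta},\qquad
f_s(x)\df\Ind_{\{\sigma(x)=s\}}\,e^{-Kd(x)}\quad(s\in\cS).
\]
Each $f_s$ is continuous, because $\cA$ is discrete.

\begin{proposition}\label{P-key}
For every $s\in\cS$, we have $Pf_s\ge(1+d)f_s$.
\end{proposition}

\begin{proof}
Let $x=(\alpha,\rho)$. We may assume $\sigma(x)=s$, since otherwise $f_s(x)=0$. From
$\phi(z)\ge h$ and $1-\phi(z)\le c\abs{z}$ we get
\[
\frac1{\phi(z)}=1+\frac{1-\phi(z)}{\phi(z)}\le e^{(c/h)\abs{z}}.
\]
Thus all agents repeat their actions with probability at least $e^{-(c/h)d(x)}$. When
they do, the next state $x'$ satisfies $\sigma(x')=s$ and $d(x')\le\theta d(x)$,
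because $\sat$ is nonexpansive and fixes $u(\alpha)$. Since $c/h+K\theta=K-1$,
\[
Pf_s(x)\ge e^{-(c/h)d(x)}e^{-K\theta d(x)}=e^{d(x)}f_s(x)\ge(1+d(x))f_s(x).\qedhere
\]
\end{proof}

Let $f\df\sum_sf_s=e^{-Kd}$ and $b\df\min_{\cX}f>0$. Applying $P^t$ to the
proposition, and separately summing it over $s$, we obtain
\begin{equation}\label{E-drift}
P^{t+1}f_s\ge P^tf_s\quad(t\ge0)\qquad\text{and}\qquad Pf-f\ge b\,d.
\end{equation}

\begin{proposition}\label{P-chain}
For every $\eta>0$, the limit \eqref{E-Phat} exists and equals the nondecreasing limit
of $QP^tf_{s'}(s)$ as $t\to\infty$. The matrix $\hat P$ is stochastic and irreducible.
\end{proposition}

\begin{proof}
By \eqref{E-drift}, the sequence $QP^tf_{s'}(s)\in[0,1]$ is nondecreasing. So it
converges, as does its sum over $s'$, and
\[
0\le b\,QP^td(s)\le QP^{t+1}f(s)-QP^tf(s)\xrightarrow[t\to\infty]{}0.
\]
Now $0\le1-f\le Kd$. Considering the cases $d<\eta$ and $d\ge\eta$, we also have
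\[
\abs{\Ind_{N_\eta(s')}-f_{s'}}\le(K+1/\eta)\,d.
\]
Apply $QP^t$ to these two bounds. The second gives the first assertion, and the first
then shows that the rows of $\hat P$ sum to one.

Suppose that $s$ and $s'$ have profiles $\alpha$ and $\alpha'$ that differ only in the
action of agent $i$. A step of $Q$ from $s$ leaves $\alpha$ unchanged. With probability
$1/(2n)$ it makes $\rho_i>u_i(\alpha)$ and keeps $\rho_j=u_j(\alpha)$ for all $j\ne i$.
In the following step of $P$, agent $i$ then moves to $\alpha_i'$ with positive
probability, and no other agent moves. Since $f_{s'}\ge b$ at every state with profile
$\alpha'$, we get $\hat P_{ss'}\ge QPf_{s'}(s)>0$. Any two profiles are joined by such
unilateral changes, so $\hat P$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
By Proposition~\ref{P-chain}, $\hat P$ has a unique invariant distribution $\pi$. Let
$g\ge0$ be continuous. Keeping only the events that no agent trembles and that exactly
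one does, we have
\begin{equation}\label{E-split}
\mu_\lambda[g]=\mu_\lambda[P_\lambda g]
\ge(1-\lambda)^n\bigl(\mu_\lambda[Pg]+n\lambda\,\mu_\lambda[Qg]\bigr).
\end{equation}
Subtract $(1-\lambda)^n\mu_\lambda[g]$, use $1-(1-\lambda)^n\le n\lambda$, and divide
by $n\lambda(1-\lambda)^n$. This gives
\begin{equation}\label{E-balance}
\frac{\mu_\lambda[Pg-g]}{n\lambda}+\mu_\lambda[Qg]\le\frac{\mu_\lambda[g]}{(1-\lambda)^n}.
\end{equation}
Take $g=f$, and then $g=P^tf_{s'}$. By \eqref{E-drift}, we obtain
\begin{equation}\label{E-two}
\mu_\lambda[d]\le\frac{n\lambda}{b(1-\lambda)^n}
\qquad\text{and}\qquad
\mu_\lambda[QP^tf_{s'}]\le\frac{\mu_\lambda[P^tf_{s'}]}{(1-\lambda)^n}.
\end{equation}

Let $\mu$ be a weak limit point of $\mu_\lambda$ as $\lambda\downarrow0$. For fixed
$t$, the functions in \eqref{E-two} are continuous, so we may pass to the limit. The
first inequality gives $\mu[d]=0$, that is, $\mu=\sum_sp_s\delta_s$ for a probability
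vector $p$ on $\cS$. The states of $\cS$ are absorbing under $P$, so
$\mu[P^tf_{s'}]=\mu[f_{s'}]=p_{s'}$, and the second inequality gives
\[
\sum_{s\in\cS}p_s\,QP^tf_{s'}(s)\le p_{s'}\qquad\text{for all }s'\in\cS,\ t\ge0.
\]
Letting $t\to\infty$, we get $p\hat P\le p$ entrywise. Both sides are probability
vectors, so $p\hat P=p$ and $p=\pi$. Thus $\hat\mu$ is the only limit point, and
$\mu_\lambda\to\hat\mu$ by compactness of $\Pm(\cX)$.
\end{proof}

\begin{remark}\label{R-step}
The only stated condition on the step size in \cite{CAS} is $\epsilon>0$, although the
proof there uses $1-\epsilon$ as a contraction factor. For $\epsilon\ge2$ the theorem
is false in general. Take $u\equiv0$ and $[\underline\rho,\overline\rho]=[-1,1]$, so
that $Pd\ge d$. Inequality \eqref{E-balance} holds for every $\epsilon$, and it gives
$\mu[Qd]\le\mu[d]$ for each limit point $\mu$. Since $Qd>0=d$ on $\cS$, no limit point
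is supported on $\cS$.
\end{remark}

\section{Rate of Convergence}\label{S3}

The inequalities \eqref{E-two} hold for each $\lambda$, so they also yield an error
bound. Let $\cL$ be the set of functions $g:\cX\to[0,1]$ such that
$\abs{g(\alpha,\rho)-g(\alpha,\tilde\rho)}\le K\norm{\rho-\tilde\rho}$ for all
$\alpha$, $\rho$ and $\tilde\rho$.

\begin{theorem}\label{T-rate}
There is a constant $C$, depending only on the game and on
$c,h,\zeta,\epsilon,\underline\rho,\overline\rho$, such that for every
$0<\lambda\le1/2$ and every invariant probability measure $\mu_\lambda$ of $P_\lambda$,
\[
\sup_{g\in\cL}\,\bigl\lvert\mu_\lambda[g]-\hat\mu[g]\bigr\rvert\le C\lambda.
\]
\end{theorem}

\begin{proof}
We first check that $P$ and $Q$ map $\cL$ into itself. Run one step from
$(\alpha,\rho)$ and from $(\alpha,\tilde\rho)$ with the same $r$. The new aspiration
vectors are within $\theta\norm{\rho-\tilde\rho}$ of each other. Since $\phi$ is
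$c$-Lipschitz, the new actions can be coupled, agent by agent, so that the profiles
differ with probability at most $c\norm{\rho-\tilde\rho}$. Hence, for $g\in\cL$, the
Lipschitz constants of $Pg$ and $Qg$ are at most $c+\theta K\le K$. As $f_{s'}\in\cL$,
both $P^tf_{s'}$ and $QP^tf_{s'}$ belong to $\cL$ for all $t$.

Let $p_s\df\mu_\lambda(\{x:\sigma(x)=s\})$. For $g\in\cL$ we have
$\abs{g-g\circ\sigma}\le Kd$, so the first inequality in \eqref{E-two} gives
\begin{equation}\label{E-proj}
\Bigl\lvert\mu_\lambda[g]-\sum_{s\in\cS}p_sg(s)\Bigr\rvert\le\frac{2^nnK}{b}\,\lambda.
\end{equation}
Use this on both sides of the second inequality in \eqref{E-two}, and let
$t\to\infty$. We obtain $(p\hat P-p)_{s'}\le C_1\lambda$ for all $s'$, with $C_1$
independent of $\lambda$ and $\mu_\lambda$. These entries sum to zero, so
\[
\norm{(p-\pi)(\hat P-I)}=\norm{p\hat P-p}\le2\abs{\cS}C_1\lambda.
\]
By irreducibility, the linear map $v\mapsto v(\hat P-I)$ is injective on the
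finite-dimensional space of vectors with zero sum. Therefore
$\norm{p-\pi}\le C_2\lambda$ for another such constant $C_2$, and the theorem follows
from \eqref{E-proj}.
\end{proof}

\begin{remark}
The order $\lambda$ is exact. Take $g=1-f\in\cL$, for which $\hat\mu[g]=0$. By
\eqref{E-split} and Theorem~\ref{T-main},
$\liminf_{\lambda\downarrow0}\mu_\lambda[g]/\lambda\ge n\,\hat\mu[Qg]>0$.
\end{remark}

\section{Conclusions}\label{S4}

We derived the finite-state reduction of aspiration learning from the inequality
$Pf_s\ge(1+d)f_s$. The factor $1+d$ forces the invariant measures onto the pure
strategy states, and subharmonicity both defines the reduced chain and gives its
balance equations. The inequality uses two features of the algorithm: repeating a
profile contracts the gap between aspirations and payoffs, and the probability of
repeating it is bounded below by a decaying exponential of that gap. Adding a Lipschitz estimate
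showed that the error of the reduction is linear in the tremble probability.

\end{document}
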